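# Localized noise locks the ordered motion of self-propelled particles onto noise-free corridors

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Vicsek model in a periodic cell where noise acts only inside a region $R$. Simulations by Qian and Lu showed that such a region can orient the flock, at a favourable noise amplitude and for a few orientations. We prove that ordered motion is confined to a finite set of directions of rational slope, determined by $R$ and the step length. Consider the states that can become ordered but are not moving, free of noise, along these directions. For every particle number, noise amplitude and initial state, the expected time spent in them up to time $T$ is $O(T/\log T)$. This holds for every interaction radius if $R$ contains a band, and for other shapes if $R$ contains an interaction disc. For global coupling every state can become ordered and the rate is sharp. The mean deviation then decays as $1/\log T$, and each corridor direction dominates the history of the flock infinitely often. For rectangles we determine the directions explicitly.

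## 1. Introduction

Bird flocks, fish schools and bacterial colonies move through surroundings that disturb them more in some places than in others. How this unevenness steers a group is a basic question about active matter.

The model of Vicsek et al. [1] is the usual setting for this question, and simulations have found many effects of heterogeneity in it. Among obstacles, an intermediate noise level maximizes order [2]. Noise-free channels affect the motion of chiral particles [3], and noise-free discs support rotating and axis-locked states [4,5]. On the rigorous side, Chen proved that spatially uniform noise makes the system switch between order and disorder infinitely often [6].

Qian and Lu [7] confined the noise to a rectangle. They reported that:

- the flock is best oriented at amplitude $\eta=4$;
- it moves parallel to the rectangle at orientations that are multiples of $\pi/4$;
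- the effect disappears when the noisy fraction of the cell exceeds $0.7$.

They explained the selection by the flock's avoidance of the noisy region.

To our knowledge, no proof of this selection has been given, and neither the full set of directions nor the rate of approach has been determined. We obtain these for the original nonlinear rule with its sharp interaction cutoff. The main difficulty is that noise reaches only part of the flock, while the neighbour graph changes discontinuously.

Several ideas come from earlier work. Treating noise as a robust control follows Chen [6]. Linearized controllability near consensus appears in Caponigro et al. [8]. Lemma 2 adapts the weighted-average form of the rule [9] and the sorted-sum method of Hendrickx and Tsitsiklis [10]. Corridors are familiar from the Lorentz gas [11], and selection by trapping times of infinite mean is familiar from laser cooling [12].

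## 2. Model and method

There are $N$ particles on the torus $\mathbb T=\mathbb R^2/L\mathbb Z^2$. With $e(\theta)=(\cos\theta,\sin\theta)$, the state $X(t)=(x_i(t),\theta_i(t))_{i\le N}$ evolves as in [7]:

$$
x_i(t+1)=x_i(t)+v\,e(\theta_i(t)),\qquad
\theta_i(t+1)=\bar\theta_i(t)+\eta\,\mathbf 1_R(x_i(t))\,\xi_i(t). \tag{1}
$$

Here $\bar\theta_i=\operatorname{Arg}\sum_{j:\operatorname{dist}(x_i,x_j)\le r}e^{\mathrm i\theta_j}$, with $\operatorname{Arg}0=0$, and $v,r,\eta>0$. The $\xi_i(t)$ are i.i.d. on $[-\frac12,\frac12]$, with a density bounded above and away from zero. The region $R$ is open and contains a closed disc of radius $v$. The constants $c,C>0$ may depend on all these parameters.

Let $\mathcal C$ be the set of *corridor directions*, the directions of straight lines that stay at positive distance from $R$. We assume $\mathcal C\ne\emptyset$. Let

$$
\mathcal D=\{\theta:\ \text{for some }x,\ \ x+nv\,e(\theta)\notin R\ \text{ for all }n\ge0\}\supset\mathcal C .
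$$

A time is *noisy* if some particle is in $R$, and *quiet* otherwise. A state is called:

- *$\alpha$-polar* if its headings lie in an arc of length $\alpha<\pi$, and *polar* if this holds for some $\alpha$;
- *$\varepsilon$-locked* if no particle is in $R$ and every heading is within $\varepsilon$ of $\mathcal D$;
- *$n$-orderable* if, with probability at least $1/n$, it becomes $(\pi-1/n)$-polar within $n$ steps.

A state that is $n$-orderable for no $n$ almost surely never becomes polar. We call it *permanently disordered*.

**Lemma 1.**

(a) $\mathcal D$ is finite and consists of directions of rational slope.

(b) A straight flight with heading $\theta\notin\mathcal D$ visits $R$ within $C/\operatorname{dist}(\theta,\mathcal D)$ steps.

(c) For compact $J$ disjoint from $\mathcal D$, there are $W,\beta>0$ and a compact subset of $R$ that is visited by any particle whose heading stays within $\beta$ of some $\theta\in J$ for $W$ steps.

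*Proof.* Part (c) follows from compactness of $\mathbb T\times J$ and openness of $R$.

A line passing within $v/2$ of the centre of the disc cuts a chord longer than $v$, so a flight along it visits $R$. Half-lines of irrational slope are dense. A closed line with primitive direction $(p,q)$ has strands $L/\sqrt{p^2+q^2}$ apart. Hence only finitely many directions can avoid $R$, which proves (a).

If $\theta$ makes a small angle $\delta$ with $d\in\mathcal D$, the coordinate transverse to $d$ drifts at rate $v\sin\delta$. Within $C/\delta$ steps the flight makes a full circuit within $v/2$ of the closed line through the centre. Together with (c), this proves (b). ∎

Next we bound the total amount of turning. Suppose the headings and a target $\theta_*$ lie in an arc of length $\alpha<\pi$. Put $\varphi_i=\theta_i-\theta_*$, $\gamma=\sin\alpha/(N\alpha)$ and $\kappa=\gamma^{N+1}$. For a vector $f$ with sorted entries $f_{(1)}\ge\dots\ge f_{(N)}$, define

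$$
V(f)=\sum_k\gamma^kf_{(k)},\qquad \Phi(\varphi)=V(\varphi^+)+V(\varphi^-),
$$

where $\varphi^\pm$ are the positive and negative parts. Then $\gamma\max|\varphi_i|\le\Phi\le N\max|\varphi_i|$. Let $\Delta$ be the largest heading difference between neighbours.

**Lemma 2.** Each $\bar\varphi_i=\bar\theta_i-\theta_*$ is a convex combination of the neighbours' values, and $\Phi(\bar\varphi)\le\Phi(\varphi)-\kappa\Delta$.

*Proof.* The angle $\bar\theta_i$ lies in the arc, and $\sum_j\sin(\varphi_j-\bar\varphi_i)=0$, the sum being over neighbours. Since $\sin s/s\in[\sin\alpha/\alpha,1]$ for $|s|\le\alpha$, we get $\bar\varphi=P\varphi$ with $P$ stochastic. Its entries are at least $\gamma$ for neighbours, including $j=i$, and zero otherwise.

Let $A$ be a set of $m$ particles. If no edge leaves $A$, then $P\mathbf 1_A=\mathbf 1_A$. Otherwise at most $m-1$ entries of $P\mathbf 1_A$ exceed $1-\gamma$, so

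$$
V(P\mathbf 1_A)\le\sum_{k<m}\gamma^k+(1-\gamma)\sum_{k=m}^N\gamma^k=V(\mathbf 1_A)-\kappa .
$$

Write $f$ as a constant plus a nonnegative combination of indicators of its upper level sets. The function $V$ is sublinear, and it is additive on this decomposition. Hence $V(Pf)\le V(f)-\kappa|f_i-f_j|$ for every edge $ij$. Apply this to $\varphi^+$ and $\varphi^-$, using $(P\varphi)^\pm\le P\varphi^\pm$ and the monotonicity of $V$. ∎

We call the noise term in (1) a *kick*. We shall prescribe kicks of size at most $\eta/4$ as functions of the current state, with unspecified kicks equal to zero. Over $m$ noisy times, all prescriptions are met within a tolerance $\sigma$ with probability at least $(c\sigma)^{Nm}$. The tolerance is always chosen last.

*Damping towards $\theta_*$* kicks each particle in $R$ towards $\theta_*$ by $u_i=\min(|\bar\varphi_i|,\eta/4)$. Put $D=\Delta+\sum_{x_i\in R}u_i$. By Lemma 2,

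$$
\Phi(t+1)\le\Phi(t)-\kappa D(t)+N\sigma,\qquad |\theta_i(t+1)-\theta_i(t)|\le D(t)+\sigma . \tag{2}
$$

The $\sigma$ terms are absent at quiet times. We enlarge $\alpha$ slightly to accommodate them.

A *link* is a vector $b=x_j-x_i+Lk$ with $i\neq j$ and $k\in\mathbb Z^2$, counted up to reversal. It is a *tie* if $|b|=r$. A link of length at most $r$ changes by at most $vD(t)$ per step. So if damping starts with all headings within $a\le\frac14$ of $\theta_*$, then

$$
\text{a link changes by at most } C_1a \text{ in total while its length is at most } r, \tag{3}
$$

where $C_1$ depends only on $N$ and $v$.

For a compact set $\mathcal K$ of states, write $X\rightsquigarrow\mathcal K$ ("$X$ leads to $\mathcal K$") if the following holds.

> For each neighbourhood $O'$ of $\mathcal K$ there are a neighbourhood $O$ of $X$ and $m,c>0$ such that, from every state in $O$, with probability at least $c$, at most $m$ noisy times precede the first visit to $O'$. If there is no visit, all future noisy times are counted.

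If every point of a compact set leads to $\mathcal K$, a finite cover makes $m$ and $c$ uniform on that set. By the Markov property the relation is therefore transitive. Also, $X\rightsquigarrow\mathcal K$ whenever $X$ leads to every closed neighbourhood of $\mathcal K$.

A *shape* is a configuration of positions modulo translation. Let $[x,\theta]$ be the set of *aligned* states with shape $x$ and all headings equal to $\theta$.

Call $\theta$ *generic* if $v\,e(\theta)$ and each $v(e(\theta)-e(d))$, $d\in\mathcal D$, generate dense subgroups of $\mathbb T$. All but countably many angles are generic, and generic angles lie outside $\mathcal D$. For generic $\theta$, the states of $[x,\theta]$ lead to one another by straight flight.

**Lemma 3.** Damping has the following effects.

(a) If $\theta_*$ is generic, a state whose headings lie, together with $\theta_*$, in an arc shorter than $\pi$ leads to the set of aligned states with heading $\theta_*$.

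(b) For compact $J$ disjoint from $\mathcal D$ there is $A$ with the following property for small $a$. A state with headings within $a$ of $\theta_*\in J$ leads to the set of aligned states with heading $\theta_*$ and shape within $Aa$ of its own.

(c) If $R$ contains a closed line of direction $\theta_*$, headings close enough to $\theta_*$ are brought within any $\delta>0$ of it in a time bounded in terms of $\delta$.

*Proof.* Call a window of $W$ steps *calm* if $\sum D\le\beta$ on it, where $\beta<\eta/4$ and $W\sigma\le\beta$. In a calm window each heading varies by at most $2\beta$. A particle that visits $R$ in it stays within $3\beta$ of $\theta_*$. By (2), at most $(N\pi+1)/(\kappa\beta)$ disjoint windows can fail to be calm.

(a) Take successive windows, each starting at the next noisy time. Within a bounded number of noisy times, either the noise ceases for ever or a calm window occurs. In that window some particle $i$ has heading near $\theta_*$.

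Suppose a particle $j$ does not visit $R$. For large $W$ and small $\beta$, Lemma 1(c) puts its heading as near as we wish to some $d\in\mathcal D$. By genericity, $i$ and $j$ then become neighbours during the window. At that time their headings differ by at most $\beta$, which contradicts $\theta_*\notin\mathcal D$. So all headings are within $3\beta$ of $\theta_*$, and $\beta$ is arbitrarily small.

(b) By Lemma 1(c), each particle visits $R$ in every window. Thus $\max_i|\varphi_i(t)|\le\sum_{s=t}^{t+W-1}D(s)+W\sigma$, and (2) gives

$$
\Phi(t+W)\le(1-\kappa/N)\Phi(t)+C\sigma .
$$

Up to the tolerance, the deviations decay geometrically and their sum over time is $O(a)$.

(c) Since $R$ is open, it contains a strip around the line. Take $\beta<\delta/4$ and $W$ large. In a calm window, a particle with $|\varphi_i|>\delta$ would cross this strip in small transverse steps and so visit $R$, which is impossible. ∎

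## 3. Result and discussion

We use the following hypothesis.

**(H)** The region $R$ contains a closed straight line of the torus (and hence a band), or $R$ contains a closed disc of radius $r$, or $r\ge L/\sqrt2$.

**Theorem 1.** Assume (H). For every $N\ge1$, $\eta>0$, $n\ge1$ and $\varepsilon>0$ there is $C$ such that, for every initial state and every $T\ge2$,

$$
\mathbb E\,\#\{t<T:\ X(t)\text{ is }n\text{-orderable and not }\varepsilon\text{-locked}\}\le\frac{C\,T}{\log T}. \tag{4}
$$

Moreover, let $\alpha<\pi$ and $d\in\mathcal C$. Almost surely, if there are infinitely many $\alpha$-polar noisy times, the whole flock makes arbitrarily long quiet flights with a common heading arbitrarily close to $d$.

In particular, a stationary distribution can charge only two kinds of states: permanently disordered ones, and ones with no particle in $R$ and all headings exactly in $\mathcal D$.

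To prove the theorem, we show that noise in $R$ can gather any polar flock near one point and then launch it along a corridor.

**Lemma 4.** Let $\Omega$ be a connected open set of shapes on which the neighbour graph is constant, and let $J$ be an arc disjoint from $\mathcal D$. Then $[x,\theta]\rightsquigarrow[x',\theta']$ for all $x\in\Omega$, $x'\in\overline\Omega$ and $\theta,\theta'\in J$.

*Proof.* Since $\mathcal D$ is finite, we may take $J$ open. Linearize about straight flight, writing the displacement of particle $i$ as $z_i\,e(\theta)^\perp$:

$$
\varphi(t+1)=P\varphi(t)+\text{kicks},\qquad z(t+1)=z(t)+v\varphi(t).
$$

Here $P$ is the random-walk matrix of the graph with loops. Thus $P^s=\Pi+O(\lambda^s)$ for a projection $\Pi$ and some $\lambda<1$. The matrix $Z=\sum_{s\ge0}(P^s-\Pi)$ vanishes on the range of $\Pi$ and is invertible on $\ker\Pi$.

By Lemma 1(c), particle $i$ is well inside $R$ at two bounded times $t_i\ne t_i'$. Give it kicks $u_i$ and $u_i'$ at these times. The numbers $w_i=u_i+u_i'$ and $y_i=t_iu_i+t_i'u_i'$ can be chosen freely, and

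$$
\varphi(n)=\Pi w+O(\lambda^n),\qquad z(n)=v\,[(n-1)\Pi w-\Pi y+Zw]+O(\lambda^n).
$$

Given $\omega\in\mathbb R$ and $\zeta\in\mathbb R^N$, choose $w$ and $y$ so that $\Pi w=\omega\mathbf 1$, $vZw=(I-\Pi)\zeta$ and $y=-\zeta/v$. Up to $O(\lambda^n)$, the flock turns by $\omega$, and $z(n)$ equals $\zeta$ plus a common translation.

Now multiply the kicks by a small $a$. The nonlinear error at time $n$ is $O_n(a^2)$. By Lemma 3(b), we are led to aligned states with heading $\theta+a\omega$ and shape within $O(a\lambda^n)+O_n(a^2)$ of $x+a\zeta\,e(\theta)^\perp$. Choosing first $n$ and then $a$ makes this error $o(a)$, locally uniformly in $\Omega\times J$.

Iterate $O(1/a)$ times and let $a\to0$. We can thus turn at fixed shape, or shift the particles transversally at fixed heading. Two nearby headings give all small displacements. Connectedness and passage to the closure finish the proof. ∎

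Let $0$ denote the shape with all particles at one point. Call a state *gatherable* if it leads to $[0,\theta]$ for every generic $\theta$.

The states of $[0,\theta]$ with $\theta\notin\mathcal D$ are gatherable. Indeed, Lemma 4 makes the heading generic, and repeated passages through $R$ with equal kicks then produce any other generic heading. If $r\ge L/\sqrt2$, the graph is always complete, so Lemma 4 shows that every aligned state with heading outside $\mathcal D$ is gatherable.

**Lemma 5.** If $r<L/\sqrt2$, an aligned state with no tie and with heading outside $\mathcal D$ is gatherable.

*Proof.* The walls $|b|=r$ form a locally finite family of hypersurfaces whose pairwise intersections have codimension at least two. Call the components of their complement *chambers*. A generic path to the shape $0$ crosses finitely many walls, transversally and one at a time. By Lemma 4 and induction, it suffices to cross one wall.

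So let $x$ have a single tie $b$, between $i$ and $j$, and let $\Omega$ be the chamber to be entered. By Lemma 4 we may start from $[x,\theta]$ with $\theta$ generic and not parallel to $b$. We may also place $i$ so that it is in $R$ at times $0$ and $1$.

Kick $i$ by $sa^2$ at time $0$ and by $sa$ at time $1$. The sign $s$ is chosen so that moving $i$ along $s\,e(\theta)^\perp$ enters $\Omega$. At time $2$ the shape is in $\Omega$ and $\varphi=sa\mathbf 1_{\{i\}}+O(a^2)$, whichever graph acted at time $1$.

Let $P$ be the matrix of $\Omega$. While the shape stays in $\Omega$,

$$
(z_i-z_j)(n+3)=sva\,G_n+O_n(a^2),\qquad G_n=\sum_{k=0}^n\big[(P^k)_{ii}-(P^k)_{ji}\big].
$$

A walk from $j$ needs at least one step to reach $i$, so $\sum_{k\le n}(P^k)_{ji}\le\sum_{k\le n-1}(P^k)_{ii}$. Hence $G_n\ge(P^n)_{ii}\ge c>0$ for all $n$. For fixed $n$ and small $a$, the shape therefore does stay in $\Omega$. It remains to realign the flock without losing this margin.

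If $i$ and $j$ lie in different components of the graph, then $G_n\to\infty$. For large $n$ the margin exceeds the change $O(Aa)$ caused by damping towards $\theta$.

If they lie in the same component, its headings are within $O(a\lambda^n)+O_n(a^2)$ of $\theta+sa\Pi_{ii}$. Damp towards this angle. The component does not interact with the other particles, so Lemma 3(b) applies to it alone, and $b$ changes by $O(a\lambda^n)+O_n(a^2)$. This is below the margin for large $n$ and small $a$. All other links change by $O(a)$.

In both cases we are led to a compact set of aligned states with shapes in $\Omega$ and heading outside $\mathcal D$. ∎

Simultaneous ties need a separate argument. This is the only step that uses (H).

**Lemma 6.** Under (H), every polar state is gatherable.

*Proof.* By two applications of Lemma 3(a), it suffices to find one generic $\theta$ such that all aligned states with heading $\theta$ are gatherable. The case $r\ge L/\sqrt2$ was settled above, so let $r<L/\sqrt2$.

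*The disc case.* Take any generic $\theta$, and a closed disc of radius $\max(r,v)$ in $R$. Kick particle $i$ by $a$ one step before it reaches the centre. At the next time, $i$ and all its neighbours are in $R$, and we reset their headings to $\theta$.

The flock is aligned again, and only $i$ has been displaced, by $v(e(\theta+a)-e(\theta))$. This works whichever ties count as edges. Two such moves produce an open set of arbitrarily small displacements. We can therefore remove all ties at $i$ without creating any. Do this for each $i$ and apply Lemma 5.

*The band case.* Measure angles from the closed line. Choose $h_0\le r/2$ so that $R$ contains the strip of half-width $2h_0$ around it. Write $b=(b_\parallel,b_\perp)$. We prove the following by downward induction on $k$.

> $(S_k)$ For every $g>0$ and all sufficiently small generic $\theta>0$, every aligned state with heading $\theta$ and at least $k$ links of length at most $r-g$ is gatherable.

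The statement is vacuous for large $k$, and $(S_0)$ is what we need. Assume $(S_{k+1})$ and take a state as in $(S_k)$. If it has no tie, apply Lemma 5. Otherwise let $b$ be a tie from $i$ to $j$, and translate $i$ onto the closed line. We shorten $b$ in one of two ways.

1. Suppose $|b_\perp|\ge h_0$, with the labels chosen so that $b_\perp\le-h_0$. Kick $i$ alone to heading $0$, and then damp towards $0$. Particle $i$ stays in the strip with heading $0$, and all headings stay in $[0,\theta]$. The increments of $b$ are
$$
v(e(\theta_j)-e(0))=2v\sin\tfrac{\theta_j}{2}\,\big(-\sin\tfrac{\theta_j}{2},\ \cos\tfrac{\theta_j}{2}\big).
$$
For small $\theta$, they do not increase $|b|$ as long as $b_\perp\le-h_0/2$, and (3) preserves this condition. The first of them has $\theta_j=\theta$. From then on, $|b|\le r-c\theta$.

2. Suppose $|b_\perp|<h_0$, with the labels chosen so that $b_\parallel\ge r/2$. Both particles are in the strip. For two steps give $i$ the heading $0$, and give $j$ the headings $\theta$ and $-\theta$. Then damp towards $0$, which holds both at heading $0$. Particle $j$ has fallen back by $2v(1-\cos\theta)$ with no transverse shift, so $|b|\le r-c\theta^2$.

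The damping takes bounded time by Lemma 3(c), so a small tolerance preserves these margins. By (3), the original $k$ links change by $O(\theta)$. We are thus led to the set of aligned states with heading $0$ and at least $k+1$ links of length at most $r-g'$, for some $g'>0$.

Finally, damp towards a generic $\theta'>0$ with $C_1\theta'<g'/2$. By Lemma 3(a) and (3), this leads to states covered by $(S_{k+1})$ with margin $g'/2$, provided $\theta'$ is small enough. ∎

**Lemma 7.** For each $d\in\mathcal C$ there are $c,\delta_1>0$ and an open set $O_d$ of states with all particles in $R$, which meets $[0,\theta_0]$ for some generic $\theta_0$ and has the following property. If $X(t)\in O_d$, then, with probability density at least $c$ in $s\in(d-\delta_1,d+\delta_1)$, all particles have heading $s$ at time $t+2$ and the times in $(t,\,t+c/|s-d|]$ are quiet.

*Proof.* Take a maximal open strip $U$ of direction $d$ disjoint from $R$. Its boundary contains a point $p\in\overline R$. Choose a generic $\theta_0$ close to $d$ and pointing into $U$ at $p$. Then choose $x_0\in R$ so close to $p$ that $x_0+v\,e(\theta_0)\in U$. Let $O_d$ be a small neighbourhood of the state with all particles at $x_0$ and all headings $\theta_0$.

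At time $t+1$ the particles are mutual neighbours in a compact part of $U$. Their headings have a joint density bounded below near $(d,\dots,d)$. At time $t+2$ they share the heading $s=\operatorname{Arg}\sum_je^{\mathrm i\theta_j(t+1)}$.

The derivative of $s$ with respect to $\theta_1(t+1)$ is $1/N$ at $(d,\dots,d)$. A change of variables on a small box gives the density bound. The straight flight that follows stays in $U$ for at least $c/|s-d|$ steps. ∎

*Proof of Theorem 1.* The $\alpha$-polar states form a compact set. By Lemma 6 there are $m,c>0$ such that, from each of them, with probability at least $c$, at most $m$ noisy times precede the first visit to $O_d$.

Let $\tau_1<\tau_2<\cdots$ be every $(m+1)$-th $\alpha$-polar noisy time, with the value $\infty$ allowed. By Lemma 7, on $\{\tau_k<\infty\}$,

$$
\mathbb P(\tau_{k+1}-\tau_k\ge s\mid\mathcal F_{\tau_k})\ge c/s\qquad(s\ge1).
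$$

So $\min(\tau_{k+1}-\tau_k,T)$ has conditional mean at least $c\log T$. The sum of these truncated gaps over $\tau_k<T$ is at most $2T$. Hence the number $\nu(T)$ of $\alpha$-polar noisy times before $T$ satisfies

$$
\mathbb E\,\nu(T)\le CT/\log T. \tag{5}
$$

Next consider the maximal runs of quiet $\alpha$-polar times. A quiet step preserves $\alpha$-polarity, so each finite run is followed by an $\alpha$-polar noisy time. Thus at most $\nu(T)+1$ runs begin before $T$.

Within a run, $\sum\Delta\le N\pi/\kappa$ by Lemma 2. Suppose some heading is farther than $\varepsilon$ from $\mathcal D$. By Lemma 1(c), during the next $W$ steps either the run ends or $\sum\Delta$ grows by more than $\beta$. Each run therefore contains a bounded number of unlocked times.

Finally, take $\alpha=\pi-1/n$. An $n$-orderable state outside the $\alpha$-polar set enters that set within $n$ steps with probability at least $1/n$. The set can be left only at an $\alpha$-polar noisy time, so there are at most $\nu(T+n)+1$ entrances before $T+n$. Each entrance accounts for at most $n$ earlier times. The expected number of such times is at most $n^2(\mathbb E\,\nu(T+n)+1)$. With (5), this proves (4).

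For the last assertion, fix a flight length and an accuracy. After each $\tau_k$, with probability bounded below, either the noise ceases or the required flight occurs before $\tau_{k+1}$. The conditional Borel–Cantelli lemma completes the proof. ∎

Permanently disordered states do exist, so they must be excluded from (4). Take $L=10$, $r=1$ and $v=0.04$. Place four particles, well outside $R$, at the corners of a square of side $0.8$, with headings alternating between $\theta$ and $\theta+\pi$. Each sees itself and two opposite particles, so all four reverse at every step for ever. Failures of synchronization of this general kind are known [13].

For global coupling there are no such states, and the rate in Theorem 1 is attained. Let $\Theta(t)=\operatorname{Arg}\sum_je^{\mathrm i\theta_j(t)}$ be the mean direction, and put $\delta(t)=\operatorname{dist}(\Theta(t),\mathcal D)$.

**Theorem 2.** Let $r\ge L/\sqrt2$ and $\Theta(0)\notin\mathcal D$. There are $c,C,\delta_0>0$ such that, for large $T$ and $T^{-1/2}\le\delta\le\delta_0$,

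$$
c\,\frac{\log(1/\delta)}{\log T}\le\frac1T\sum_{t<T}\mathbb P(\delta(t)>\delta)\le C\,\frac{\log(1/\delta)}{\log T}. \tag{6}
$$

Consequently $T^{-1}\sum_{t<T}\mathbb E\,\delta(t)$ is of exact order $1/\log T$. Almost surely, for every $d\in\mathcal C$ and small $\varepsilon>0$, the fraction of times $t<T$ with $|\Theta(t)-d|<\varepsilon$ has upper limit $1$ and lower limit $0$.

*Proof.* Since $\bar\theta_i=\Theta$ for all $i$, every state becomes polar in one step if the kicks are small. So all states are $n$-orderable for one fixed $n$, and all are gatherable. Let $t_1<t_2<\cdots$ be the noisy times and $\mu(T)$ their number before $T$. By (4), $\mathbb E\,\mu(T)\le CT/\log T$.

On $(t_k,t_{k+1}]$ the mean direction has a constant value $\Theta_k$. Put $\delta_k=\operatorname{dist}(\Theta_k,\mathcal D)$. By Lemma 1(b), $\ell_k=t_{k+1}-t_k\le C/\delta_k$.

*A density bound.* If $j\ge1$ particles are in $R$, the increment of $\Theta$ is distributed as $\operatorname{Arg}(N-j+\sum_{l\le j}e^{\mathrm i\eta\xi_l})$. Condition on all kicks but one. For $0\le b\le N$ and a uniform angle $U$, the density of $\operatorname{Arg}(b+e^{\mathrm iU})$ at $\psi$ is at most

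$$
\frac1\pi\Big(1+\frac{b|\cos\psi|}{\sqrt{1-b^2\sin^2\psi}}\Big)\mathbf 1_{\{b|\sin\psi|<1\}} .
$$

The substitution $s=b\sin\psi$ bounds its $L^{3/2}$ norm uniformly in $b$. The actual kick has bounded density on the circle, so the increment has a density $f_j\in L^{3/2}$.

Every conditional increment density is thus at most $f=\sum_jf_j$. By Young's inequality, $f*f*f$ is bounded. Hence all $t_k$ are finite almost surely, and $\Theta_{k+2}$ has bounded density given $\mathcal F_{t_k}$. It follows that

$$
\mathbb E[\ell_{k+2}\mathbf 1_{\{\delta_{k+2}>\delta\}}\mid\mathcal F_{t_k}]\le C\log\tfrac1\delta,\qquad
\mathbb P(\ell_{k+2}>s\mid\mathcal F_{t_k})\le\frac Cs . \tag{7}
$$

*Upper bound.* At most $C/\delta\le C\sqrt T$ times up to $t_3$ have $\delta(t)>\delta$. By (7), the later times contribute at most $C\log(1/\delta)\,\mathbb E\,\mu(T)$ in expectation.

*Lower bound.* We have

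$$
T\le\min(t_3,T)+\sum_{k:\,t_k<T}\min(\ell_{k+2},T).
$$

Since $\mathbb E\min(t_3,T)=o(T)$, (7) gives $\mathbb E\,\mu(T)\ge cT/\log T$ for large $T$. Each block of $m+1$ noisy times contains a visit to $O_d$ with conditional probability at least $c$. So the expected number of visits before $T/2$ is at least $cT/\log T$.

By Lemma 7, each visit contributes on average at least $c\int_\delta^{\delta_1}ds/s$ times before $T$ with $\delta(t)>\delta$. These flights are disjoint. Taking $\delta_1$ small and $\delta_0=\delta_1^2$ proves (6). Integration over $\delta$ gives the order of the mean deviation.

*Occupation fractions.* Let $\rho_k$ be the $k$-th visit to $O_d$. The number of noisy times between visits has bounded mean. Combine this with (7), truncating the gaps at $k^2$ and using Markov's inequality. For each $\epsilon>0$ we obtain $B$ such that $\mathbb P(\rho_k>Bk\log k)\le\epsilon$ for all large $k$.

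Give index $k$ the weight $1/(k\log k)$. In any finite range of large indices, with probability at least $1-2\epsilon$, those with $\rho_k\le Bk\log k$ carry at least half the weight. The total weight diverges and $\epsilon$ is arbitrary, so $\sum_k1/\rho_k=\infty$ almost surely.

Fix $K$. By Lemma 7, for large $k$, a flight within $\varepsilon$ of $d$ and longer than $K\rho_k$ follows $\rho_k$ with conditional probability at least $c/(K\rho_k)$. By the conditional Borel–Cantelli lemma this happens infinitely often. As $K$ is arbitrary, the upper limit is $1$. The same statement for $d+\pi$ gives the lower limit $0$. ∎

We now return to the factors examined in [7].

**Amplitude.** The set $\mathcal D$ does not depend on $\eta$, and both theorems hold for every $\eta>0$. An optimal amplitude can affect transients and constants, but it is not needed for selection. For global coupling it cannot change the order $1/\log T$.

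**Orientation and shape.** For rectangles the directions are explicit.

**Proposition 3.** Let $R$ be the image in $\mathbb T$ of an open rectangle with sides $l,h>2v$, the side $l$ making angle $\theta_r$ with the first axis. For coprime $(p,q)$ put

$$
F(p,q)=l\,|q\cos\theta_r-p\sin\theta_r|+h\,|p\cos\theta_r+q\sin\theta_r| .
$$

The direction $(p,q)$ is in $\mathcal C$ if and only if $F<L$. Its corridor then has width $(L-F)/\sqrt{p^2+q^2}$. The direction is outside $\mathcal D$ if $F>L+v\sqrt{p^2+q^2}$.

The direction $\theta_r$ itself is in $\mathcal C$ if it is parallel to a coprime pair with $h\sqrt{p^2+q^2}<L$. It is outside $\mathcal D$ if its slope is irrational or if $h\sqrt{p^2+q^2}>L$.

*Proof.* The transverse coordinate has period $L/\sqrt{p^2+q^2}$, and the rectangle projects onto an open interval of length $F/\sqrt{p^2+q^2}$. This gives the criterion for $\mathcal C$ and the width.

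A line at distance $u$ inside the nearer end of that interval cuts a chord of length at least $\min(2u,l,h)$. For $u>v/2$ this exceeds $v$, so a flight along the line visits $R$. This gives the criterion for lying outside $\mathcal D$. In direction $\theta_r$ every chord has length $l>v$, and irrational slopes are excluded by Lemma 1(a). ∎

Among rational multiples of $\pi$, only the multiples of $\pi/4$ have rational or infinite slope. This accounts for the list in [7], and it also shows that the list is incomplete. For $L=10$ and $h=1$, every slope $q/p$ with $p^2+q^2<100$ has a parallel corridor, for example $\tan\theta_r=1/2$.

For the three shapes of [7], with $L=10$, $v=0.04$, $\theta_r=0$ and $lh=10$, Proposition 3 gives $\mathcal D=\mathcal C$ and the following corridor widths. A dash means that there is no corridor.

| $l$ | $(1,0)$ | $(0,1)$ | $(1,\pm1)$ | $(2,\pm1)$ | $(1,\pm2)$ |
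|---|---|---|---|---|---|
| 8 | 8.75 | 2 | 0.53 | – | – |
| 5 | 8 | 5 | 2.12 | 0.45 | – |
| 3 | 6.67 | 7 | 2.59 | 0.15 | 0.30 |

The directions observed in [7] are those of the widest corridors. Theorem 1 applies to these rectangles when $\min(l,h)>2r$ or $r\ge L/\sqrt2$. For global coupling, Theorem 2 shows that even the narrowest corridor dominates the history infinitely often.

**Proportion and spatial distribution.** Suppose $R$ is a union of parallel closed-up bands, each an open strip thicker than $2v$, and that a gap remains between them. Any line in another direction cuts a chord longer than $v$, so $\mathcal D$ consists of the two directions along the bands. Theorem 1 then holds for every interaction radius, any number of bands and every noisy fraction below $1$. Thus the asymptotic selection of ordered motion has no threshold in the noisy fraction.

## 4. Conclusion

Under (H), localized noise confines ordered Vicsek motion to finitely many rational directions. The states that can order but are not locked occupy an expected fraction $O(1/\log T)$ of the time, for every particle number and every positive noise amplitude. For global coupling this rate is exact, and the flock never settles in a single corridor.

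Three questions remain open. Hypothesis (H) omits thin isolated regions at intermediate interaction radius. For short-range coupling, we have not determined whether random initial data can fall into permanent disorder. Finally, our constants may be very large in $N$, so the results do not locate the finite-time optimum seen in simulations.

## References

[1] T. Vicsek, A. Czirók, E. Ben-Jacob, I. Cohen, O. Shochet, Phys. Rev. Lett. 75 (1995) 1226.

[2] O. Chepizhko, E. G. Altmann, F. Peruani, Phys. Rev. Lett. 110 (2013) 238101.

[3] Collective motion of chiral particles in complex noise environments, Eur. Phys. J. E (2024), doi:10.1140/epje/s10189-023-00403-6.

[4] Emergent rotational order and re-entrant global order of Vicsek agents in a complex noise environment, arXiv:2509.01036.

[5] A. Semwal, M. Poonia, P. Patra, Spatially heterogeneous noise restructures flocking into geometry-locked and vortex states, arXiv:2607.05870.

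[6] G. Chen, Small noise may diversify collective motion in Vicsek model, arXiv:1412.0556.

[7] J.-x. Qian, Y.-q. Lu, The collective motion of self-propelled particles affected by the spatial-dependent noise, arXiv:2211.14877.

[8] M. Caponigro, M. Fornasier, B. Piccoli, E. Trélat, Sparse stabilization and control of alignment models, arXiv:1210.5739.

[9] J. M. Hendrickx, V. D. Blondel, Convergence of linear and non-linear versions of Vicsek's model, Proc. MTNS (2006).

[10] J. M. Hendrickx, J. N. Tsitsiklis, Convergence of type-symmetric and cut-balanced consensus seeking systems, arXiv:1102.2361.

[11] P. M. Bleher, J. Stat. Phys. 66 (1992) 315.

[12] F. Bardou, J.-P. Bouchaud, A. Aspect, C. Cohen-Tannoudji, *Lévy Statistics and Laser Cooling*, Cambridge University Press, 2002.

[13] Z. Liu, L. Guo, Connectivity and synchronization of Vicsek model, Sci. China Ser. F 51 (2008) 848.
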